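\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\mm}{\mathfrak m}
\newcommand{\OO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\Cut}{\mathrm{Cut}^{\square}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}

\title{Gorenstein cut polytopes without normality,\\ and the depth of cut algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ohsugi classified the graphs whose cut algebra is both normal and Gorenstein. We remove the normality hypothesis. We show that the same graphs arise if the cut algebra, or just its normalization, is only required to be nearly Gorenstein. More generally, we determine all graphs whose projective cut variety is Gorenstein, and all graphs whose normalized cut variety is $\QQ$-Gorenstein. We also prove that the cut algebra of every graph with a $K_5$ minor has depth exactly one. Consequently, every cut algebra is either normal or of depth one.
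\end{abstract}

\section{Introduction}

Throughout, $K$ is an arbitrary field and $G=(V,E)$ is a finite simple graph with at least one edge. For $S\subseteq V$, the \emph{cut vector} $\delta(S)\in\{0,1\}^E$ is the indicator of the edges with exactly one end in $S$. The convex hull of the cut vectors is the cut polytope $\Cut(G)$.

Let $M$ be the monoid generated by the vectors $(\delta(S),1)$. The \emph{cut algebra} is $R=K[M]$, graded by the last coordinate, with graded maximal ideal $\mm$. It has dimension $|E|+1$. Its normalization $\overline R$ is the Ehrhart ring of $\Cut(G)$ with respect to the lattice spanned by the cut vectors. The \emph{cut variety} is $X=\Proj R$, and its normalization is $\overline X=\Proj\overline R$.

\subsection*{Previous results}

Let $\OO$ be the class of graphs that have no $K_5$ minor and are either
\begin{itemize}
\item bipartite without induced cycles of length at least $6$, or
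\item bridgeless and chordal.
\end{itemize}
Sturmfels and Sullivant \cite{SS} left open the problem of deciding when $R$ is Gorenstein. The best previous result is the following.

\medskip
\noindent\textbf{Ohsugi's theorem} \cite[Theorem 3.4]{O}. \emph{The ring $R$ is normal and Gorenstein if and only if $G\in\OO$.}
\medskip

Koley and R\"omer \cite{KR} later determined the canonical modules of these rings. Ohsugi's proof uses normality to exclude $K_5$ minors. It then relies on the complete list of facets that Barahona and Mahjoub \cite{BM} found for graphs without such minors. No such list is known for general graphs.

Normality itself is not fully understood. Sturmfels and Sullivant conjectured that three conditions are equivalent: $R$ is normal; $R$ is Cohen--Macaulay; $G$ has no $K_5$ minor. It is known that normality excludes $K_5$ minors \cite{SS,O2}. Laso\'n and Micha\l ek \cite[Theorem 2]{LM}, using a theorem of Fu and Goddyn \cite{FG}, showed that $\overline R/R$ has finite length if $G$ has no $K_5$ minor. They deduced that seminormal cut algebras are normal. Lee \cite{Lee} recently showed that normality for all $K_5$-minor-free graphs is equivalent to Seymour's conjecture that every planar $k$-graph is $k$-edge-colourable.

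\subsection*{New results}

A positively graded Cohen--Macaulay ring is \emph{nearly Gorenstein} if the trace $\tr(\omega)$ of its canonical module contains the graded maximal ideal \cite{HHS}.

\begin{theorem}\label{global}
For every graph $G$ the following are equivalent.
\begin{enumerate}
\item[(a)] $R$ is Gorenstein.
\item[(b)] $\overline R$ is Gorenstein.
\item[(c)] $R$ is nearly Gorenstein.
\item[(d)] $\overline R$ is nearly Gorenstein.
\item[(e)] $G\in\OO$.
\end{enumerate}
\end{theorem}

By Stanley's criterion \cite{St}, condition (b) says that the $h^*$-polynomial of $\Cut(G)$, taken in the lattice spanned by the cut vectors, is palindromic. So this property is now characterized for all graphs.

We deduce Theorem~\ref{global} from a classification under a weaker, local hypothesis. The \emph{blocks} of $G$ are its bridges and its maximal $2$-connected subgraphs.

\begin{theorem}\label{local}
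For every graph $G$ the following are equivalent.
\begin{enumerate}
\item[(a)] The variety $X$ is Gorenstein.
\item[(b)] The variety $\overline X$ is Gorenstein.
\item[(c)] The variety $\overline X$ is $\QQ$-Gorenstein.
\item[(d)] Every block of $G$ belongs to $\OO$.
\end{enumerate}
If these conditions hold, then $R$ is normal, and $\tr(\omega_R)$ equals $R$ if $G\in\OO$ and $\mm^2$ otherwise.
\end{theorem}

Our last theorem shows that even depth at least two forces normality.

\begin{theorem}\label{depth}
If $G$ has a $K_5$ minor, then $\depth R=1$; more precisely, $H^1_\mm(R)_4\ne0$. For every graph $G$,
\[
R\text{ is normal}\iff R\text{ is Cohen--Macaulay}\iff \depth R\ge2 .
\]
\end{theorem}

The weaker statement that Cohen--Macaulayness excludes $K_5$ minors is recorded in \cite[Section 3]{KR} as an observation from \cite[pp.~699--700]{SS}. For normality, the corresponding statement is proved by passing to a face isomorphic to $\Cut(K_5)$. However, Cohen--Macaulayness does not in general pass to faces (Remark~\ref{faces}), so that argument gives no bound on the depth. We instead construct an explicit local cohomology class, using a structural lemma on vertex-minimal $K_5$ minors.

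Theorems~\ref{global} and~\ref{local} are proved in Section~\ref{sec:gor}. Theorem~\ref{depth} is proved independently in Sections~\ref{sec:graph} and~\ref{sec:depth}. We do not settle whether all $K_5$-minor-free graphs have normal cut algebras.

\section{Preliminaries}

We write $t^a$ for the monomial with exponent $a$. Let $Q$ be an affine monoid without nonzero units, and let $\overline Q=\cone(Q)\cap\ZZ Q$. Each facet of $\cone(Q)$ has a \emph{support form}: the surjective homomorphism $\sigma:\ZZ Q\to\ZZ$ that is nonnegative on $Q$ and vanishes on the facet. We use the following standard facts, due to Hochster, Danilov and Stanley; see \cite[Chapters 4 and 6]{BG}.
\begin{itemize}
\item The ring $K[\overline Q]$ is Cohen--Macaulay. Its canonical module is the ideal spanned by the $t^a$ with $a\in\ZZ Q$ in the interior of $\cone(Q)$. Each support form has minimum value $1$ on these exponents.
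\item The ring $K[\overline Q]$ is Gorenstein if and only if some $w\in\ZZ Q$ satisfies $\sigma(w)=1$ for all support forms $\sigma$. It is $\QQ$-Gorenstein if and only if such a $w$ exists in $\QQ Q$.
\end{itemize}

Let $N\subseteq\ZZ^E$ be the monoid generated by the cut vectors, and put $L=\ZZ N$. Then $\ZZ M=L\times\ZZ$. Write $\chi_F$ for the indicator of $F\subseteq E$, and $x(F)=\sum_{e\in F}x_e$. For disjoint $S,T\subseteq V$, let $E(S,T)$ be the set of edges between them. Then
\begin{equation}\label{union}
\delta(S\cup T)=\delta(S)+\delta(T)-2\chi_{E(S,T)} .
\end{equation}
Hence $L$ is generated by the vectors $\delta(v)$ for $v\in V$ and $2\chi_e$ for $e\in E$.

\emph{Switching} by $T\subseteq V$ is the linear map on pairs $(x,k)$ that replaces $x_e$ by $k-x_e$ on the edges cut by $T$ \cite{BM}. It sends $(\delta(S),1)$ to $(\delta(S\triangle T),1)$. So switchings are automorphisms of $M$, and they permute its generators transitively. Inverting the generator $(0,1)$ turns $M$ into $N\times\ZZ$ and $\overline M$ into $\overline N\times\ZZ$. Therefore $X$ is covered by copies of $\Spec K[N]$, and $\overline X$ by copies of $\Spec K[\overline N]$. The support forms of $N$, viewed as functions of $(x,k)$, are exactly the support forms of $M$ that vanish at $(0,1)$.

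Finally, the cut vectors of $G$ are exactly the concatenations of cut vectors of its blocks. Thus $\Cut(G)$, $N$ and $L$ are the products of the corresponding objects for the blocks.

\section{The Gorenstein property}\label{sec:gor}

The facets in the next lemma are due to Barahona and Mahjoub \cite{BM}. What we need in addition is that $K[N]$ is normal along them, for every graph.

\begin{lemma}\label{regular}
Let $\sigma$ be one of the following forms:
\begin{enumerate}
\item[(i)] $\sigma(x)=\frac12\bigl(x(E(C))-2x_e\bigr)$, where $C$ is an induced cycle and $e\in E(C)$;
\item[(ii)] $\sigma(x)=x_e$, where the edge $e$ lies in no triangle.
\end{enumerate}
Let $\Lambda$ be the group generated by the cut vectors on which $\sigma$ vanishes. Then $\sigma$ is a support form of $N$, and $N+\Lambda=\{x\in L:\sigma(x)\ge0\}$.
\end{lemma}

\begin{proof}
The form $\sigma$ takes nonnegative integer values on cut vectors. So it suffices to find a cut vector $g$ with $\sigma(g)=1$ and $L=\Lambda+\ZZ g$. All congruences below are modulo $\Lambda$.

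(i) Write $C=v_1\cdots v_\ell$ with $e=v_1v_\ell$. Put $P_i=\{v_1,\dots,v_i\}$ for $0\le i\le\ell$. We have $\delta(S)\equiv0$ whenever $S\cap V(C)$ is some $P_i$ or its complement in $V(C)$.

For distinct $u,u'\notin V(C)$, this and \eqref{union} give
\[
\delta(u)\equiv0,\qquad 2\chi_{E(u,u')}\equiv0,\qquad 2\chi_{E(u,P_i)}\equiv0 .
\]
Take differences in $i$. Since $C$ is induced, we obtain $2\chi_f\equiv0$ for all $f\notin E(C)$.

Also $\delta(v_1)\equiv\delta(v_\ell)\equiv0$. For $1<i<\ell$, identity \eqref{union} for $P_{i-1}$ and $\{v_i\}$ gives $\delta(v_i)\equiv2\chi_{v_{i-1}v_i}$. By symmetry $\delta(v_i)\equiv2\chi_{v_iv_{i+1}}$. All these vectors are therefore congruent to $g=\delta(v_2)$, and $\sigma(g)=1$. The same identity for $i=\ell$ gives $2\chi_e\equiv-g$. So every generator of $L$ lies in $\Lambda+\ZZ g$.

(ii) Let $e=ab$ and $g=\delta(a)$. For distinct $u,u'\notin\{a,b\}$ we obtain as before
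\[
\delta(u)\equiv0,\qquad 2\chi_{E(u,u')}\equiv0,\qquad 2\chi_{E(u,\{a,b\})}\equiv0 .
\]
The set $E(u,\{a,b\})$ has at most one element, so $2\chi_f\equiv0$ for all $f\ne e$. Hence $2\chi_e\equiv2g$. Finally, $\delta(\{a,b\})\equiv0$ and \eqref{union} give $\delta(b)\equiv g$.
\end{proof}

\begin{lemma}\label{blocks}
Suppose that $w\in\QQ^E$ satisfies $\sigma(w)=1$ for all forms $\sigma$ in Lemma~\ref{regular}. Then each block $B$ of $G$ is of one of two types:
\begin{enumerate}
\item[(1)] $B$ is bipartite, its induced cycles have length $4$, and $w=1$ on $E(B)$;
\item[(2)] $B$ is bridgeless and chordal, and $w=2$ on $E(B)$.
\end{enumerate}
Moreover, $w$ lies in $L$ and in the interior of $\cone(N)$.
\end{lemma}

\begin{proof}
On an induced cycle of length $\ell$, the equations force $w$ to be constant, with value $2/(\ell-2)$. Thus $w_e=2$ if $e$ lies in a triangle. Otherwise $w_e=1$, by the forms (ii).

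Splitting cycles along chords and using induction on the length, we see that $w$ is constant on every cycle. Hence it is constant on every block. If its value on $B$ is $1$, then all induced cycles of $B$ have length $4$. In that case $B$ is bipartite, because a shortest odd cycle would be induced. If the value is $2$, then all induced cycles of $B$ are triangles and every edge of $B$ lies in one.

The all-ones vector $\one$ is a cut vector of a bipartite block, and $2\cdot\one=\sum_v\delta(v)$ in any block. So $w\in L$. In each block, $\frac12\one$ is the average of all the cut vectors, so it lies in the interior of their cone. Taking the product over the blocks shows that $w$ is interior.
\end{proof}

\begin{lemma}\label{conductor}
If $K[N]$ is Gorenstein, then it is normal.
\end{lemma}

\begin{proof}
Put $A=K[N]$ and $\overline A=K[\overline N]$. Both are positively graded by the coordinate sum. The conductor
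\[
\mathfrak c=\{f\in \overline A:f\overline A\subseteq A\}\cong\operatorname{Hom}_A(\overline A,A)
\]
is a nonzero monomial ideal of $\overline A$. Since $A$ is Gorenstein, $\mathfrak c$ is isomorphic to the canonical module of $\overline A$ \cite[Section 3.6]{BH}. That module is the ideal $\omega$ spanned by the interior monomials.

An isomorphism $\mathfrak c\to\omega$ is multiplication by an element of the fraction field. Both ideals generate the unit ideal of $K[L]$, so this element is a unit of $K[L]$. Hence $\omega=t^w\mathfrak c$ for some $w\in L$.

Let $\sigma$ and $\Lambda$ be as in Lemma~\ref{regular}. Then $\overline N\subseteq N+\Lambda$, and $\overline N$ is a finite union of translates of $N$. So some sum $a$ of cut vectors with $\sigma(a)=0$ satisfies $a+\overline N\subseteq N$. Thus the minimum of $\sigma$ on the exponents of $\mathfrak c$ is $0$. Its minimum on the exponents of $\omega$ is $1$. It follows that $\sigma(w)=1$.

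By Lemma~\ref{blocks}, $w$ is interior, so $t^w\in\omega$. Hence $1\in\mathfrak c$, that is, $A=\overline A$.
\end{proof}

\begin{lemma}\label{noK5}
If $K[\overline N]$ is $\QQ$-Gorenstein, then every block of $G$ belongs to $\OO$.
\end{lemma}

\begin{proof}
Choose $w\in\QQ^E$ on which all support forms of $N$ equal $1$. By the product decomposition we may assume that $G$ is a single block. By Lemma~\ref{blocks} it remains to exclude a $K_5$ minor.

Put $z=(\one,2)$ in type (1) and $z=(2\cdot\one,4)$ in type (2). Every switching fixes $z$, and every facet of $\cone(M)$ can be switched to one containing $(0,1)$. Therefore
\begin{equation}\label{centre}
\sigma(z)=1\quad\text{for every support form $\sigma$ of $M$.}
\end{equation}

\emph{Type (1).} Choose $T$ with $\delta(T)=\one$. Then $z=(\delta(S),1)+(\delta(S\triangle T),1)$ for every $S$. By \eqref{centre}, each support form takes only the values $0$ and $1$ on the generators of $M$.

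This is the usual criterion for compressedness \cite{Su1}, and it implies normality as follows. Given $0\ne a\in\overline M$, choose a generator $g$ in the smallest face containing $a$. A support form that vanishes on $a$ also vanishes on $g$, and every other support form is at least $1$ on $a$. So $a-g\in\overline M$, and induction on the degree gives $a\in M$. Thus $R$ is normal, and $G$ has no $K_5$ minor by \cite{SS,O2}.

\emph{Type (2).} Suppose that $G$ has a $K_5$ minor. The treewidth of a chordal graph is its clique number minus one, so $G$ contains a clique $D$ on five vertices. Let $F$ be its edge set, and put
\[
\sigma(x,k)=\tfrac12\bigl(6k-x(F)\bigr).
\]
On the generators of $M$ this form takes the values $0$, $1$ and $3$. It vanishes on $(\delta(S),1)$ exactly when $|S\cap D|\in\{2,3\}$.

This is the classical pentagonal inequality; we check that it defines a facet of $\Cut(G)$. For an edge $uv\notin F$, choose a two-element set $S\subseteq D\setminus\{u,v\}$. All four cuts in
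\[
\delta(S\cup\{u\})+\delta(S\cup\{v\})-\delta(S)-\delta(S\cup\{u,v\})=2\chi_{uv}
\]
lie on the face, so $\chi_{uv}$ is parallel to the face. Next, restrict to $F$ the ten cuts $\delta(S)$ with $S\subseteq D$ and $|S|=2$. They form the adjacency matrix of the line graph of $K_5$, whose eigenvalues are $6$, $1$ and $-2$. So they are linearly independent, and the face has dimension $(|E|-10)+9=|E|-1$.

Hence $\sigma$ is a support form of $M$. But $\sigma(z)=\frac12(24-20)=2$, contradicting \eqref{centre}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
Lemma~\ref{conductor} gives (a)$\Rightarrow$(b). The implication (b)$\Rightarrow$(c) is trivial, and Lemma~\ref{noK5} gives (c)$\Rightarrow$(d).

Assume (d). If $G\in\OO$, then $R$ is normal and Gorenstein by Ohsugi's theorem, and all the assertions follow.

Otherwise, let $G'$ be the union of the bipartite blocks and $G''$ the union of the other blocks. Both graphs have edges and belong to $\OO$. By Ohsugi's theorem their monoids $M'$ and $M''$ are normal and Gorenstein. Each has a unique point at which all its support forms equal $1$. By uniqueness this point is fixed by all switchings, so it has the form $(\frac d2\one,d)$. By Lemma~\ref{blocks}, the two points are $z'=(\one,2)$ and $z''=(2\cdot\one,4)$.

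Since $\Cut(G)=\Cut(G')\times\Cut(G'')$, we have
\[
M=\{(x',x'',k):(x',k)\in M',\ (x'',k)\in M''\}.
\]
So $M$ is normal, and its support forms are those of $M'$ together with those of $M''$. Hence $N$ is normal, and all its support forms equal $1$ at $(\one,2\cdot\one)\in L$. This proves (a).

It remains to compute the trace; the computation follows that for Segre products in \cite{HHS}. We have $\tr(\omega_R)=\omega_R\cdot(R:\omega_R)$, with the colon taken in the fraction field. The exponents of $\omega_R$ are the lattice points on which all support forms are at least $1$. Those of $R:\omega_R$ are the lattice points on which all support forms are at least $-1$. These two sets are
\[
\{(x',x'',k):(x',k)\in\pm z'+M',\ (x'',k)\in\pm z''+M''\},
\]
with the upper and the lower signs respectively. So $\omega_R$ starts in degree $4$ and $R:\omega_R$ starts in degree $-2$. This gives $\tr(\omega_R)\subseteq\mm^2$. Conversely, every $(a',a'',2)\in M$ can be written as
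\[
(a',a'',2)=(a'+\one,\ 2\cdot\one,\ 4)+(-\one,\ a''-2\cdot\one,\ -2),
\]
with one summand from each set. Hence $\tr(\omega_R)=\mm^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{global}]
By Ohsugi's theorem, (e) implies (a) and (b). These imply (c) and (d) respectively.

Assume (c) or (d). The trace of the canonical module defines the non-Gorenstein locus \cite{HHS}. So $R$ or $\overline R$ is Gorenstein away from its graded maximal ideal, and therefore $X$ or $\overline X$ is Gorenstein. By Theorem~\ref{local}, $R=\overline R$, and $\tr(\omega_R)=\mm^2$ unless $G\in\OO$. Since $\mm\not\subseteq\mm^2$, we conclude that $G\in\OO$.
\end{proof}

\section{Vertex-minimal $K_5$ minors}\label{sec:graph}

Two disjoint vertex sets are \emph{adjacent} if some edge joins them. A \emph{model} in a graph $H$ consists of five nonempty, connected, pairwise disjoint and pairwise adjacent vertex sets, called its \emph{branch sets}. Thus $H$ has a model if and only if it has a $K_5$ minor. A branch set is \emph{large} if it has at least two vertices. We call $H$ \emph{critical} if it has a model and every model covers $V(H)$.

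We repeatedly use the following observation. Take a model in a critical graph, partition each branch set into connected pieces, and contract each piece to a vertex. The resulting simple graph inherits a model. It is again critical, since each of its models lifts to the original graph.

\begin{lemma}\label{key}
Let $V_1,\dots,V_5$ be a model in a critical graph, with at least one large branch set. Then some vertex of a large branch set has at most one neighbour in each of the other four branch sets.
\end{lemma}

\begin{proof}
Fix a spanning tree $T_i$ of each $V_i$. An edge $e$ of $T_i$ splits $V_i$ into two connected \emph{halves}. A vertex outside $V_i$ \emph{straddles} $e$ if it has neighbours in both halves.

\medskip\noindent
\textbf{Step 1.} \emph{For each half $A$ of $V_i$, some other branch set has all its neighbours in $V_i$ inside $A$.}

Otherwise we could replace $V_i$ by $V_i\setminus A$ and obtain a model that avoids $A$.

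\medskip\noindent
\textbf{Step 2.} \emph{A tree edge is straddled by at most one vertex of each branch set, and by at most two vertices in total.}

Suppose that two vertices of $V_2$ straddle an edge of $T_1$. Split $V_1$ at this edge, and split $V_2$ at a tree edge separating the two vertices. The four halves are pairwise adjacent. By Step 1, each half is adjacent to at least one of $V_3,V_4,V_5$.

The two halves of $V_1$ are together adjacent to all three of these sets. So at most one of these two halves is adjacent to only one of the three. The same holds for $V_2$. Hence one of the three sets, say $V_5$, can be omitted so that every half is still adjacent to $V_3\cup V_4$. The four halves and $V_3\cup V_4$ then form a model avoiding $V_5$, a contradiction.

This proves the first assertion. By Step 1, applied to both halves, two of the other four branch sets contain no straddling vertex. This proves the second.

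\medskip\noindent
\textbf{Step 3.} By a \emph{double wheel} we mean a critical graph whose vertices are partitioned into a cycle, called the \emph{rim}, and two sets $U,W$, subject to the following conditions. Each of $U$ and $W$ consists of two adjacent vertices. The sets $U$ and $W$ are adjacent to each other, and each is adjacent to every rim vertex. We claim:

\emph{In a double wheel, a vertex of $U$ that has a neighbour in $W$ has at most two neighbours on the rim. The same holds with $U$ and $W$ interchanged.}

Suppose that such a vertex $u$ has three rim neighbours. Split the rim into three arcs, each containing one of them. The arcs, $\{u\}$ and $W$ form a model that avoids the other vertex of $U$, a contradiction.

\medskip
Now suppose that the lemma is false. Then every vertex of a large branch set has two neighbours in some other branch set, so it straddles a tree edge. Let each such vertex \emph{choose} one tree edge that it straddles. Call a tree edge \emph{heavy} if it is chosen twice.

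Suppose that there are $k$ large branch sets, with $n$ vertices in total. There are $n$ choices and $n-k$ tree edges, and by Step 2 no edge is chosen more than twice. Hence
\begin{equation}\label{count}
\text{there are at least $k$ heavy edges.}
\end{equation}

\noindent
\textbf{Step 4.} \emph{Each tree has at most one heavy edge.}

Suppose that $e$ and $f$ are distinct heavy edges of $T_1$. Let $r_1,r_2,r_3$ be the components of $T_1-e-f$, where $e$ joins $r_1$ to $r_2$ and $f$ joins $r_2$ to $r_3$. By Step 1 there are branch sets $r_4$ and $r_5$ whose neighbours in $V_1$ all lie in $r_3$ and in $r_1$ respectively. No vertex of $r_4$ or $r_5$ straddles $e$ or $f$.

Let $U$ and $W$ be the remaining two branch sets. By Step 2, $U$ contains a vertex that chose $e$ and a different vertex that chose $f$. Again by Step 2, the first does not straddle $f$, so it has neighbours in $r_1$ and $r_2$. Similarly, the second has neighbours in $r_2$ and $r_3$. Split $U$ at a tree edge between these two vertices, into halves $u_1$ and $u_3$ containing the first and the second respectively. Split $W$ into $w_1$ and $w_3$ in the same way.

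Contract the nine pieces. We obtain a double wheel with rim $r_1r_2r_3r_4r_5$. In it, $u_1$ and $w_1$ are adjacent to $r_1$ and $r_2$, while $u_3$ and $w_3$ are adjacent to $r_2$ and $r_3$. By the symmetry between $e$ and $f$, we may assume that $u_1$ has a neighbour in $W$. By Step 3, $u_1$ is not adjacent to $r_5$, so $u_3$ is.

If $u_1w_1$ is an edge, then Step 3 likewise shows that $w_3$ is adjacent to $r_5$. In this case
\[
\{r_1\},\quad\{r_2\},\quad\{u_1\},\quad\{w_1\},\quad\{u_3,r_5,w_3\}
\]
is a model. If $u_1w_3$ is an edge, then Step 3 shows that $w_1$ is adjacent to $r_5$. In this case
\[
\{r_2\},\quad\{w_1\},\quad\{u_1,r_1\},\quad\{u_3,r_5\},\quad\{w_3,r_3\}
\]
is a model. Both models avoid $r_4$, a contradiction.

\medskip\noindent
\textbf{Step 5.} By \eqref{count} and Step 4, every large branch set has exactly one heavy edge. Say $V_1$ is large, and let $r_1,r_2$ be its halves at its heavy edge. The two vertices that chose this edge lie in distinct large branch sets $U$ and $W$. By Step 1, the other two branch sets can be named $r_3$ and $r_4$ so that $r_3$ is adjacent to $r_2$ and $r_4$ is adjacent to $r_1$. Split $U$ and $W$ at their heavy edges and contract the eight pieces. We obtain a double wheel with rim $r_1r_2r_3r_4$.

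Because $U$ was split at a heavy edge, its two vertices have two common neighbours coming from different branch sets. Suppose that one of these lies in $W$. Then the other lies on the rim, and by Step 3 each vertex of $U$ has at most two rim neighbours. So $U$ is adjacent to at most three rim vertices, which is false. Thus the two vertices of $U$ have two common neighbours on the rim. The same holds for $W$.

Write $U=\{u,u'\}$ and $W=\{w,w'\}$, where $u'w'$ is an edge. By Step 3, $u'$ has exactly two rim neighbours, and both are neighbours of $u$. Hence $u$ is adjacent to the whole rim. In the same way, so is $w$.

Rotate the labels of the rim so that $u'$ is adjacent to $r_1$ and to one of $r_2,r_3$. If $u'$ is adjacent to $r_2$, then
\[
\{r_1\},\quad\{r_2\},\quad\{u\},\quad\{u'\},\quad\{r_3,w,w'\}
\]
is a model avoiding $r_4$. If $u'$ is adjacent to $r_3$, then
\[
\{r_1,u'\},\quad\{r_2\},\quad\{r_3\},\quad\{u\},\quad\{w,r_4\}
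\]
is a model avoiding $w'$. This contradiction proves the lemma.
\end{proof}

\section{The depth of a cut algebra}\label{sec:depth}

In this section we use the coordinates $(y,k)=(k\one-2x,k)$. The generators of $M$ become
\[
q(s)=\bigl((s_us_v)_{uv\in E},\,1\bigr),\qquad s\in\{\pm1\}^V .
\]
Thus $(y,k)\in M$ if and only if there is a map $\varphi:V\to\{\pm1\}^k$ with $y_{uv}=\langle\varphi(u),\varphi(v)\rangle$ for all $uv\in E$. For $W\subseteq V$, let $s^W$ be obtained from $s$ by reversing the signs on $W$.

The point constructed below generalizes the known element $(2,\dots,2,4)$ of $\overline M\setminus M$ for $K_5$, written here in the original coordinates; see \cite[Section 4]{KR}. The link between such points and $4$-colourings appears in \cite{LM}, where the idea is credited to Speyer.

\begin{lemma}\label{hole}
Suppose that $G$ has a $K_5$ minor. Then there is a point $p=(y,4)\notin M$ such that, for every $s\in\{\pm1\}^V$, we have $p+n\,q(s)\in M$ for some integer $n\ge1$.
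\end{lemma}

\begin{proof}
Choose a model $V_1,\dots,V_5$ in $G$ whose union $Z$ is as small as possible. Then $G[Z]$ is critical.

For $Y\subseteq Z$, define a partition $\Pi_Y$ of $V$. Its classes are the components of the five graphs $G[V_i\cap Y]$, together with the single vertices outside $Y$. Let $G/\Pi_Y$ be the simple graph obtained by contracting the classes. The graph $G/\Pi_Z$ contains $K_5$. So we can choose an inclusion-minimal $Y\subseteq Z$, possibly empty, such that $G/\Pi_Y$ is not $4$-colourable. Define $p=(y,4)$ by
\[
y_{uv}=\begin{cases}4&\text{if $u$ and $v$ lie in the same class of $\Pi_Y$,}\\0&\text{otherwise.}\end{cases}
\]
For an edge $uv$, we have $y_{uv}=4$ exactly when both ends lie in the same set $V_i\cap Y$.

\medskip\noindent
\emph{The point $p$ is not in $M$.} Suppose that $\varphi:V\to\{\pm1\}^4$ represents $p$. The classes are connected, so $\varphi$ is constant on each class. Adjacent classes receive orthogonal vectors. Give $a\in\{\pm1\}^4$ the colour $(a_1a_2,a_1a_3)$. Two vectors of the same colour have inner product $\pm3\pm1\ne0$. So we obtain a proper $4$-colouring of $G/\Pi_Y$, a contradiction.

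\medskip
Now fix $s\in\{\pm1\}^V$.

\medskip\noindent
\emph{Case 1: $s$ is constant on every class of $\Pi_Y$.} Let $m\ge5$ be the number of classes. Then
\[
p+(m-4)\,q(s)=\sum_{Q\in\Pi_Y}q(s^Q)\in M .
\]
Indeed, both sides have degree $m$. Both have entry $m$ on each edge inside a class, and entry $(m-4)s_us_v$ on every other edge $uv$.

\medskip\noindent
\emph{Case 2: $s$ is not constant on some class.} A \emph{cell} is a maximal connected subset of some $V_i\cap Y$ on which $s$ is constant. The cells partition $Y$, and some $V_i$ contains at least two cells.

Partition each $V_i$ that meets $Y$ into connected pieces, each containing exactly one cell. This is possible because $V_i$ is connected: grow the cells one vertex at a time. If $V_i$ misses $Y$, regard it as a single piece. Contract the pieces in $G[Z]$ and apply Lemma~\ref{key}. We obtain an index $i$ and a cell $W\subseteq V_i$ such that
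\begin{equation}\label{onecell}
\text{for each $j\ne i$, the cell $W$ is adjacent to at most one cell in $V_j$.}
\end{equation}
Since $q(-s)=q(s)$, we may assume that $s=1$ on $W$.

Put $\Pi'=\Pi_{Y\setminus W}$. By the minimality of $Y$, the graph $G/\Pi'$ has a proper colouring $c:\Pi'\to\{1,2,3,4\}$.

Let $Q$ be a class of $\Pi'$ disjoint from $W$. We claim that there is a sign $\varepsilon_Q\in\{\pm1\}$ such that
\begin{equation}\label{sign}
y_{uv}+2s_v=2\varepsilon_Q\qquad\text{for every edge $uv$ with $u\in W$ and $v\in Q$.}
\end{equation}
Suppose first that $Q\subseteq V_i\cap Y$. Then each such edge has $y_{uv}=4$, and $s_v=-1$ by the maximality of $W$. So $\varepsilon_Q=1$ works. Otherwise each such edge has $y_{uv}=0$, and $Q$ is either a single vertex or a subset of $V_j\cap Y$ with $j\ne i$. In both situations $s_v$ is the same for all such edges; in the second this follows from \eqref{onecell}. This proves the claim.

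Let $h_0=(1,1,1,1)$. For $1\le a\le4$, let $h_a$ be $h_0$ with its $a$th sign reversed. Then $h_1,\dots,h_4$ are pairwise orthogonal, and $\langle h_0,h_a\rangle=2$. Define
\[
\varphi(v)=\begin{cases}h_0&\text{if }v\in W,\\ \varepsilon_Q\,h_{c(Q)}&\text{if $v\notin W$ and $v\in Q\in\Pi'$.}\end{cases}
\]
We check that every edge $uv$ satisfies
\begin{equation}\label{five}
\langle\varphi(u),\varphi(v)\rangle+s^W_us^W_v=y_{uv}+s_us_v .
\end{equation}
\begin{itemize}
\item If $u,v\in W$, both sides equal $5$.
\item If $u,v\notin W$, then $s^W_us^W_v=s_us_v$. Being adjacent, $u$ and $v$ lie in the same class of $\Pi'$ exactly when they lie in the same class of $\Pi_Y$. Since $c$ is proper, $\langle\varphi(u),\varphi(v)\rangle=y_{uv}$.
\item If $u\in W$ and $v\notin W$ lies in the class $Q$, the left side is $2\varepsilon_Q-s_v$. By \eqref{sign} this equals $y_{uv}+s_v$.
\end{itemize}
Equation \eqref{five} expresses $p+q(s)$ as a sum of five generators of $M$.
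\end{proof}

\begin{proof}[Proof of Theorem~\ref{depth}]
Since $R$ is a domain of positive dimension, $\depth R\ge1$ and
\[
H^1_\mm(R)\cong\{f\in\operatorname{Frac}R:\mm^nf\subseteq R\text{ for some }n\}/R .
\]
The depth equals $1$ exactly when this module is nonzero.

Suppose that $G$ has a $K_5$ minor, and take $p$ from Lemma~\ref{hole}. Then $p\in\ZZ M\setminus M$, so $t^p\in\operatorname{Frac}R\setminus R$. Each generator of $\mm$ has a power that multiplies $t^p$ into $R$. Hence $t^p$ defines a nonzero element of $H^1_\mm(R)_4$, and $\depth R=1$.

Now let $G$ be arbitrary. If $R$ is normal, it is Cohen--Macaulay by Hochster's theorem. If it is Cohen--Macaulay, then $\depth R=|E|+1\ge2$. Finally, suppose that $\depth R\ge2$. By the first part, $G$ has no $K_5$ minor. So $\overline R/R$ has finite length by \cite[Theorem 2]{LM}. It therefore embeds in $H^1_\mm(R)=0$, and $R$ is normal.
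\end{proof}

For binary graph models this determines the depth in every case.

\begin{corollary}
The toric ring of the binary graph model of a graph $H$ is Cohen--Macaulay if $H$ has no $K_4$ minor, and has depth one otherwise.
\end{corollary}

\begin{proof}
If $H$ has no $K_4$ minor, the ring is normal by Sullivant's theorem \cite{Su2}. In general, it is the cut algebra of the graph obtained from $H$ by adding a vertex adjacent to all others \cite[Section 4]{SS}. If $H$ has a $K_4$ minor, that graph has a $K_5$ minor, and Theorem~\ref{depth} applies.
\end{proof}

\begin{remark}\label{faces}
Cohen--Macaulayness of homogeneous affine monoid rings does not pass to faces. Here is an example of a well-known kind, a Cohen--Macaulay Rees algebra over a ring that is not Cohen--Macaulay (such examples go back to Hochster--Roberts and Goto--Shimoda). Let
\[
B=K[a^4,\,a^3b,\,ab^3,\,b^4,\,a^4c,\,b^4c].
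\]
The module $\overline B/B$ is free over $K[a^4c,b^4c]$, with basis $a^2b^2$, $a^3bc$, $a^2b^2c$, $ab^3c$. So it has depth $2$. Since $\overline B$ has depth $3$, the three-dimensional ring $B$ is Cohen--Macaulay. But the face on which the exponent of $c$ vanishes gives Macaulay's ring $K[a^4,a^3b,ab^3,b^4]$, which has dimension two and depth one. This is why Theorem~\ref{depth} does not follow formally from the case $G=K_5$.
\end{remark}

\end{document}
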